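\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}

\title{Reducing Killing tensors of asymptotically flat spacetimes to rank two without field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study stationary, axisymmetric, circular metrics that have a multipole expansion at infinity and whose first moments are nondegenerate. No field equations are imposed. We prove that, if such a metric has a Carter-like constant of any degree in the momenta, then its expansion has a separable normal form with four free radial functions. When the expansion converges, the metric has a Killing tensor of rank two which, with the metric and the two Killing vectors, generates all invariant Killing tensors. As an application we show that deformed black holes with scalar hair in dynamical Chern--Simons and scalar Gauss--Bonnet gravity have no additional invariant Killing tensor of any rank, whatever the coupling. This proves a conjecture of Owen, Yunes and Witek for polynomial constants of motion and solutions with an expansion in inverse powers of the radius.
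\end{abstract}

\noindent{\bf Keywords:} Killing tensors, Carter constant, formal invariants, normal forms, homological equation, multipole moments, two-centre problem, quadratic gravity.

\section{Introduction}

In this paper we prove that, in the far field of a deformed body, Killing tensors of high rank give no integrable geodesic flows beyond those given by rank two. The result does not depend on the theory of gravity. It requires a multipole expansion and a few inequalities on its first coefficients. For bodies with equatorial symmetry these say that the mass, the quadrupole moment and the periastron advance do not vanish.

The geodesics of the Kerr metric are integrable because of Carter's constant \cite{carter}, which is quadratic in the momenta. Metrics with two commuting Killing vectors that are separable in this way are well understood \cite{bf}, and they provide standard parametrizations of deviations from Kerr \cite{johannsen}, \cite{pk}. Brink \cite{brink} proposed that other isolated bodies might be integrable through Killing tensors of higher rank. Irreducible tensors of higher rank do exist on some spacetimes that are not asymptotically flat \cite{ghkw}, \cite{cg}. The published obstructions that we know for isolated bodies either bound the rank or concern one explicit metric. Kruglikov and Matveev \cite{km} and Vollmer \cite{vollmer} reached ranks between six and eleven for particular vacuum metrics by computer algebra. Meromorphic integrals were excluded for one Zipoy--Voorhees metric in \cite{mps}. For Newtonian potentials, degrees two and four were treated in \cite{will}, \cite{markakis}.

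The question has been debated in quadratic gravity, where the rotating black holes are not known in closed form. It was conjectured in \cite{cgpy} that those of dynamical Chern--Simons gravity have a fourth constant of motion. Owen, Yunes and Witek \cite{oyw}, working at small spin and small coupling, excluded Killing tensors up to rank six in that theory and of rank two in scalar Gauss--Bonnet gravity. They conjectured that the exact solutions have no fourth constant; numerical support is given in \cite{dcy}.

Section 2 describes the class of metrics. Section 3 replaces Killing tensors by formal invariants, expanded along a complex null direction of the meridian plane. In Section 4 we show that an invariant can only exist if the mass moments are those of two point masses. The geodesic flow is then a perturbation of a limit of Euler's two-centre problem, and Section 5 studies the corresponding homological equation. Section 6 contains the main results: the normal form (Theorem~\ref{th:main}) and the application to quadratic gravity (Theorem~\ref{th:quad}).

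Several ingredients are classical. Examining the top coefficient of a polynomial integral in a complex coordinate goes back to Birkhoff, see \cite{kolokoltsov}. The passage to leading parts and homological equations is the method of Poincar\'e and Ziglin, see \cite{kozlov}. Killing tensors are counted by prolongation as in \cite{km}, and the encoding of multipole moments along a complex null direction appears in \cite{bh}. The decisive step here is Proposition~\ref{prop:rigid}, whose proof is insensitive to the degree of the invariant.

Throughout, Killing tensors are understood to be invariant under time translations and axial rotations, as Liouville integrability requires. Constants of motion that are not polynomial in the momenta are not considered.

\section{Stationary axisymmetric metrics}

\subsection{Preliminaries}

We consider, for large $r$, smooth metrics
\begin{equation}\label{eq:g}
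g=-A\,dt^2+B\,(d\rho^2+dz^2)+C\rho^2(d\varphi-\Omega\,dt)^2,
\end{equation}
where $A,B,C,\Omega$ depend on $\rho=r\sin\theta$ and $z=r\cos\theta$. A {\em Killing tensor} of rank $k$ is a homogeneous polynomial of degree $k$ in the momenta that Poisson commutes with $g^{-1}(p,p)$. Its coefficients are smooth functions of $(\rho,z)$ for $r$ large and $\rho>0$. It is {\em trivial} if it is a polynomial in $g^{-1}(p,p)$, $p_t$, $p_\varphi$.

We set
\[
u=z+i\rho,\quad v=z-i\rho,\quad p_t=-1,\quad p_\varphi=L,\quad H=1+g^{-1}(p,p).
\]
Killing tensors of rank $k$ become polynomials $F$ of degree $\leq k$ in $p_u,p_v,L$ with $\{H,F\}=0$. The trivial ones are the polynomials in $H$ and $L$. The relation $H=h$ reads
\begin{equation}\label{eq:shell}
4uv\,p_up_v=V,\qquad V=V_0+hV_1+LV_2+L^2V_3,
\end{equation}
where
\begin{equation}\label{eq:V}
(V_0,V_1,V_2,V_3)=r^2B\Big(\frac1A-1,\ 1,\ -\frac{2\Omega}{A},\ \frac{\Omega^2}{A}-\frac{1}{C\rho^2}\Big).
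\end{equation}

\subsection{A class of metrics}

Let $\Ser$ be the algebra of formal series $\sum_{n\geq0}r^{-n}q_n(\cos\theta)$, where $q_n$ is a polynomial of degree $\leq n$.

\begin{assumption}\label{ass:1}
On the axis $B=C$. The functions $A,B,C,\Omega$ have asymptotic expansions in powers of $1/r$, which may be differentiated term by term and satisfy
\[
A-1+2U,\quad B-1-2\gamma U,\quad C-1-2\gamma U\ \in r^{-2}\Ser,\qquad \Omega\in r^{-3}\Ser.
\]
Here $\gamma$ is a constant and $U=\sum_{l\geq0}M_l\,r^{-l-1}P_l(\cos\theta)$. This form may be reached after a formal substitution $u\mapsto u+c_0+c_1u^{-1}+\cdots$ with real coefficients, made in both $u$ and $v$.
\end{assumption}

For $\gamma=1$ this is a multipole expansion in the sense of Thorne \cite{thorne}, in quasi-isotropic gauge, and the $M_l$ are the mass moments. The remainders in $r^{-2}\Ser$ and the series $\Omega$ are not subject to any field equation. Elements of $\Ser$ are power series in $u^{-1/2}$, $v^{-1/2}$. We call the expansion {\em convergent} if these series and the substitution converge and represent the metric.

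\begin{assumption}\label{ass:2}
The origin is chosen so that $M_1=0$, and:
\begin{itemize}
\item $M_0\neq0$ and $M_2\neq0$.
\item $\kappa\neq0$, where $4\kappa=z_0^2+M_2/M_0$ and $z_0=M_3/(2M_2)$.
\item The coefficient $N_0$ of $r^{-2}$ in $B(A^{-1}-1)$ is not zero.
\end{itemize}
\end{assumption}

The second item is automatic if $M_3=0$. If $A=1-2M_0/r+2\beta M_0^2/r^2+\cdots$, then $N_0=2(2+2\gamma-\beta)M_0^2$, which is the usual factor in the periastron advance.

We shall use spheroidal coordinates $\hat u=\hat re^{i\hat\theta}$, $\hat v=\hat re^{-i\hat\theta}$, defined near infinity by
\begin{equation}\label{eq:sph}
u=z_0+\hat u+\kappa/\hat u,\qquad v=z_0+\hat v+\kappa/\hat v .
\end{equation}

\begin{example}\em
The Kerr metric with mass $M\neq0$ and angular momentum $M\alpha\neq0$ satisfies both assumptions, with $\gamma=1$, $M_2=-M\alpha^2$, $z_0=0$, $N_0=6M^2$. Its Boyer--Lindquist radius and polar angle are $\hat r+M+(M^2-\alpha^2)/(4\hat r)$ and $\hat\theta$.
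\end{example}

\section{Formal invariants}

\subsection{Expansion along a null direction}

We put $a=u^{1/2}$ and rearrange all expansions in decreasing powers of $a$, with coefficients in the field $\K=\C((v^{-1/2}))$. In particular $1/\rho=2i/(u-v)$ is expanded in powers of $v/u$. A prime denotes $d/dv$, and the {\em degree} of a series is its highest power of $a$. Thus $r^{-n}\cos^l\theta$ has degree $l-n$.

Two coefficients play a special role. The first is $w$, the coefficient of $a^{-1}$ in $U$. Since
\[
\sum_l c^l r^{-l-1}P_l(\cos\theta)=(u-c)^{-1/2}(v-c)^{-1/2},
\]
$w$ is obtained by expanding $(v-c)^{-1/2}$ in powers of $c$ and replacing $c^l$ by $M_l$. The second is $N=N_0/v+\cdots$, the coefficient of $a^{-2}$ in $B(A^{-1}-1)$.

Let $\D\supset\K$ be a differential field with field of constants $\C$. A {\em formal invariant} is a polynomial $F$ in $p_u,p_v,L$, with coefficients in $\D((a^{-1}))[\log a]$, such that $\{H,F\}=0$.

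If we eliminate $p_u$ by (\ref{eq:shell}) and write $p=p_v$, then $F$ becomes a Laurent polynomial $\sum_jF_jp^j$ whose coefficients are polynomials in $h,L$. On the level $H=h$ the motion is, up to a change of time, generated by $p_ap-W$, with $W=V/(2av)$. Therefore $\{H,F\}=0$ is equivalent to
\begin{equation}\label{eq:rec}
\partial_aF_{j-2}+WF_j'+jW'F_j=0\qquad\mbox{for all } j.
\end{equation}
In particular the top coefficient of $F$ does not depend on $a$.

\begin{proposition}\label{prop:formal}
For each $k$ there is a field $\D$ for which the formal invariants of degree $\leq k$ in the momenta form a space of dimension at least that of the Killing tensors of rank $k$. Hence a nontrivial Killing tensor implies a nontrivial formal invariant.
\end{proposition}
\begin{proof}
The equation $\{H,F\}=0$ is a linear system for the coefficients of $F$, with principal part $(p_v\partial_u+p_u\partial_v)F$ up to an invertible factor. It is of finite type: after $k$ differentiations, all derivatives of order $k+1$ are expressed through lower ones \cite{km}. Let $\M$ be the vector space over $\K((a^{-1}))$ generated by symbols for the unknown coefficients and all their derivatives, subject to all the differentiated equations. Its dimension is the corank of the matrix of the equations differentiated up to order $n$, for $n$ large. A formal substitution of the variables does not change it.

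A Killing tensor is determined by its $k$-jet at any point. So the corank of that matrix at each point is at least the dimension $d$ of the space of Killing tensors. A minor that vanishes identically has zero expansion, and consequently $\dim\M\geq d$.

Let $\M_j$ be spanned by the $v$-derivatives of all orders of the coefficients of the $F_i$, $i\geq j$. By (\ref{eq:rec}), $\partial_a$ sends these generators into $\M_{j+1}$. Since the $F_i$ determine $F$ linearly, $\M_{-k}=\M$. Thus $\partial_a$ is strictly triangular in some basis of $\M$. Now $\partial_a$ is surjective on $\K((a^{-1}))[\log a]$, with kernel $\K$. It follows that the linear maps from $\M$ to this ring that commute with $\partial_a$ form a $\K$-space of dimension $\dim\M$. That space is a differential module for $\partial_v$, and it has a horizontal basis over a Picard--Vessiot extension $\D$ of $\K$ \cite[Chapter 1]{ps}. The horizontal elements are formal invariants.
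\end{proof}

\subsection{Local expansions}

The next fact allows us to study linear equations near a point without knowing anything about the singularities of the elements of $\D$.

\begin{proposition}\label{prop:proj}
Let $\F\supset\C$ be a differential subfield of $\C((\zeta))$, for a derivation $\partial$ that is a nonzero multiple of $d/d\zeta$. Any differential ring containing $\F$ admits an $\F$-linear map into $\C((\zeta))[\log\zeta]$ that commutes with $\partial$ and is the identity on $\F$.
\end{proposition}
\begin{proof}
A nonzero operator in $\F[\partial]$ has the form $\sum_{n\geq n_0}\zeta^nq_n(\zeta\,d/d\zeta)$, with polynomials $q_n$ and $q_{n_0}\neq0$. The operator $q_{n_0}(\zeta\,d/d\zeta)$ is surjective on each $\zeta^j\C[\log\zeta]$, and inverting it raises the power of the logarithm for finitely many $j$ only. Solving term by term, we see that $\C((\zeta))[\log\zeta]$ is a divisible module over the principal ideal domain $\F[\partial]$. It is therefore injective by Baer's criterion, and the inclusion of $\F$ extends.
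\end{proof}

\section{The mass moments}

\subsection{Orbits with $L=0$}

Suppose that a nontrivial formal invariant exists, and take one of least degree in the momenta. Its restriction to $L=0$ is not a polynomial in $H$, for otherwise we could subtract that polynomial and divide by $L$. In this section we set $L=0$.

Among the nontrivial solutions of (\ref{eq:rec}), choose $F$ of least degree in $\log a$. The derivative $\partial F/\partial\log a$ is again a solution, hence a polynomial in $h$. So $\log a$ occurs only in $F_0$, and only linearly, with a coefficient independent of $a$ and $v$.

We give $a$, $p$, $h$ the {\em weights} $1$, $1/2$, $-1$; the elements of $\D$ and $\log a$ have weight $0$. Then
\[
W=\Big(\frac{ha}{2}+w\Big)+\Big(\gamma hw+\frac{N}{2a}\Big)+\cdots,
\]
where the brackets have weights $0$ and $-1$. After subtracting a polynomial in $h$, we may assume that the part $F^*$ of $F$ of highest weight is not a polynomial in $h$. It solves (\ref{eq:rec}) with $W$ replaced by $ha/2+w$. By descending induction on $j$, each $F_j^*$ is a polynomial in $a$, and $F^*$ is determined by its value at $a=0$. By homogeneity
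\[
F^*_j|_{a=0}=h^{i(j)}f_j,\qquad f_j\in\D,
\]
where the exponent $i(j)$ increases with $j$.

Now consider the part of $F$ whose weight is one unit lower. A second descending induction shows that its coefficient of $p^{j-2}$ is a polynomial in $a$ plus
\[
-\tfrac12h^{i(j)}(Nf_j'+jN'f_j)\log a .
\]
The logarithm permitted in $F_0$ does not propagate, because $F_0$ enters the next equation only through $F_0'$. Therefore, for some constant $c$,
\begin{equation}\label{eq:res}
(N^jf_j)'=0\quad(j\neq2),\qquad (N^2f_2)'=cN.
\end{equation}
In particular $f_0$ is constant, and we subtract the corresponding term from $F^*$. Let $m$ and $n$ be the largest and smallest indices with $f_j\neq0$. Neither is zero.

\subsection{Two polynomial identities}

We first set $h=2$ and write
\[
F^*_{m-2i}=\phi_ia^{2i}+\chi_ia^{2i-1}+\cdots,\qquad \phi_0=f_m,\quad\chi_0=0.
\]
The recursion gives
\begin{equation}\label{eq:two}
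(2i+2)\phi_{i+1}=-\phi_i',\qquad (2i+1)\chi_{i+1}=-\chi_i'-w\phi_i'-(m-2i)w'\phi_i .
\end{equation}
Since it terminates, $f_m$ is a polynomial in $v$.

Next, the coefficient of the lowest power of $h$ in $F^*$ solves (\ref{eq:rec}) with $W=w$. By homogeneity it has the form $\sum_{i\geq0}g_i\,a^i(p/w)^{n-2i}$, with $g_0=w^nf_n$, and the recursion is $(i+1)g_{i+1}=-g_i'/w$. So $w^nf_n$ is a polynomial in the primitive $b=2M_0v^{1/2}+\cdots\in\K$ of $w$.

If $m=2$ or $n=2$, these facts show that $f_2\in\K$. Then $c=0$ in (\ref{eq:res}), because $N$ has the nonzero residue $N_0$. In all cases we obtain polynomials $\Pi$, $\widetilde\Pi$ such that
\begin{equation}\label{eq:ids}
N^{-m}=\Pi(v),\qquad (w/N)^n=\widetilde\Pi(b).
\end{equation}
The behaviour at $v=\infty$ shows that $m,n>0$ and that these polynomials have degrees $m$ and $n$.

\begin{proposition}\label{prop:euler}
Under Assumptions~\ref{ass:1} and \ref{ass:2}, if a nontrivial formal invariant exists, then
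\[
w=\frac{\mu_+}{\sqrt{v-c_+}}+\frac{\mu_-}{\sqrt{v-c_-}},\qquad
N=\frac{N_0}{\sqrt{(v-c_+)(v-c_-)}},
\]
where $c_\pm=z_0\pm2\sqrt\kappa$ and $\mu_+\mu_-\neq0$. In particular $M_l=\mu_+c_+^l+\mu_-c_-^l$.
\end{proposition}
\begin{proof}
Normalize $\phi_0=\Pi$. Then $\phi_i=0$ for $i>m$, and termination in (\ref{eq:two}) makes $\chi_{m+1}$ a polynomial in $v$. As it contains only odd powers of $v^{1/2}$, it vanishes.

For fixed $m$, the recursion defines $\chi_{m+1}$ as a bilinear function of $w$ and of a polynomial $\Pi$ of degree $\leq m$. Let us evaluate it for $w=(v-c)^{-1/2}$. If $\Pi(c)=0$, put $x=v-a^2/(2p^2)$. Substitution, using $w+2(v-x)w'=-2(x-c)w'$, shows that (\ref{eq:two}) is solved by
\begin{align*}
\sum_i\phi_ia^{2i}p^{m-2i}&=p^m\,\Pi(x),\\
\sum_i\chi_ia^{2i-1}p^{m-2i}&=-ap^{m-2}w\Big(\Pi'(x)-\frac{m\Pi(x)}{2(x-c)}\Big),
\end{align*}
so that $\chi_{m+1}=0$. If $\Pi=1$, then $\chi_{m+1}$ is a nonzero multiple of $w^{(m+1)}$. In general, therefore, $\chi_{m+1}$ is a fixed nonzero multiple of $\Pi(c)(v-c)^{-m-3/2}$.

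Returning to the actual $w$, we conclude that the functional $c^l\mapsto M_l$ annihilates all polynomial multiples of $\Pi(c)$. Hence $w$ is a finite combination of functions $(v-c)^{-j-1/2}$, where $j\geq0$ and $\Pi(c)=0$. The relations (\ref{eq:ids}) are now identities between algebraic functions.

At a root $c$ of $\Pi$, the function $1/N$ vanishes to some order $\alpha_c>0$, and $\sum_c\alpha_c=1$. Suppose that $w$ is singular at $c$, with leading term a multiple of $(v-c)^{-j-1/2}$. If $j=0$, then $b$ is bounded near $c$. So is $w/N$, and thus $\alpha_c\geq1/2$.

If $j\geq1$, then $b\to\infty$ and $w/N$ has the order of $b$, which gives $\alpha_c=1$. In that case $N=N_0/(v-c)$, and $((v-c)b'/b)^n$ has the same limit at $c$ as at $\infty$. This forces $j=1$. The moments then satisfy $M_{l+2}=2cM_{l+1}-c^2M_l$, so that $M_2=0$ or $\kappa=0$, contrary to Assumption~\ref{ass:2}.

Thus $j=0$ at every singular point, and there are at most two of them. A single one would give $M_2=0$, because $M_1=0$. So there are two, each with $\alpha_c=1/2$. Their positions follow from the values of $M_0,\dots,M_3$.
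\end{proof}

\section{Perturbations of the two-centre problem}

\subsection{Spheroidal coordinates}\label{ss:sph}

We assume the conclusion of Proposition~\ref{prop:euler}, restore $L$ and pass to the coordinates (\ref{eq:sph}). This change preserves $\Ser$, the degree and the ring of coefficients of formal invariants. We omit the hats in this section and set
\[
X=r=av^{1/2},\qquad Z=\sqrt\kappa\,e^{i\theta}=\sqrt\kappa\,av^{-1/2}.
\]
The monomial $X^iZ^j$ has degree $i+j$. With $P_X=Xp_X$ and $P_Z=Zp_Z$, the relation (\ref{eq:shell}) becomes $P_X^2-P_Z^2=V$. The factor $r^2$ in (\ref{eq:V}) is replaced by
\[
J=(X-\kappa/X)^2-(Z-\kappa/Z)^2 .
\]
The original $\rho$ equals $(X-\kappa/X)\sin\theta$. The series $B-C$ lies in $r^{-2}\Ser$ and vanishes on the axis, so it lies in $\rho^2r^{-6}\Ser$. It follows that
\begin{gather*}
V_0\in r\Ser,\qquad V_1\in r^2\Ser,\qquad V_2\in r^{-1}\Ser,\\
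V_3-\frac{4\kappa}{(Z-\kappa/Z)^2}+\frac{4\kappa}{(X-\kappa/X)^2}\in r^{-4}\Ser .
\end{gather*}
Proposition~\ref{prop:euler} gives, with $\Lambda=2\mu_+(X+Z)+2\mu_-(X-Z)$,
\begin{equation}\label{eq:lead}
V_0=\Lambda+N_0+O(a^{-1}),\qquad V_1=X^2-Z^2+\gamma\Lambda+O(a^0).
\end{equation}

We call $X^iZ^j$ {\em mixed} if $ij\neq0$, and write $V=V^s+\delta V$, where $\delta V$ collects the mixed monomials. The mixed parts of $V_0,V_1,V_2,V_3$ have degrees at most $-1,0,-1,-4$ respectively. Each is invariant under $Z\mapsto\kappa/Z$, because the elements of $\Ser$ are even in $\theta$. Consequently {\em its terms of highest degree contain only positive powers of $Z$}.

We give $P_X,P_Z$ weight $1/2$ and $L$ weight $3/2$. As before, $a$ and $h$ have weights $1$ and $-1$. The Poisson bracket lowers the total weight by $1/2$. If $\delta V\neq0$, let $\delta V_*$ be its part of highest weight. It is either a multiple of $L$ coming from $V_2$, or a combination of $1,h,L^2$ with coefficients of degrees $e-1$, $e$, $e-4$. In both cases, for some integer $e\leq0$, all its monomials satisfy
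\begin{equation}\label{eq:window}
j>0,\qquad e-4\leq i+j\leq e .
\end{equation}

Let $H^s$ be the Hamiltonian obtained by solving $P_X^2-P_Z^2=V^s$ for $h$. It is of Liouville type. It has the invariant $Q^s$ obtained by subtracting from $P_X^2$ the part of $V^s$ that depends on $X$ alone, evaluated at $h=H^s$. The parts $H_*$, $Q_*$ of highest weight are the solutions $h$, $Q$ of
\begin{equation}\label{eq:model}
\begin{split}
P_X^2&=Q+hX^2+2(\mu_++\mu_-)X-4\kappa L^2X^{-2},\\
P_Z^2&=Q+hZ^2-2(\mu_+-\mu_-)Z-4\kappa L^2Z^{-2}.
\end{split}
\end{equation}
The leading part of $H-H^s$ is $\delta H=-\delta V_*/(X^2-Z^2)$, evaluated at $h=H_*$.

\subsection{The homological equation}

Let $\Rr=\D[a,a^{-1},\log a]$. By (\ref{eq:model}), $\Rr[P_X,P_Z,L]$ is free over $\Rr[Q,h,L]$, with basis $1$, $P_X$, $P_Z$, $P_XP_Z$. We denote by
\[
D_X=X\partial_X=\tfrac12a\partial_a+v\partial_v,\qquad D_Z=Z\partial_Z=\tfrac12a\partial_a-v\partial_v
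\]
the derivatives at fixed $Q,h,L$. The Hamiltonian vector fields of $H_*$ and $Q_*$ are, respectively,
\[
\frac{2(P_XD_X-P_ZD_Z)}{X^2-Z^2},\qquad \frac{2(X^2P_ZD_Z-Z^2P_XD_X)}{X^2-Z^2}.
\]

Suppose that an invariant $G(Q_*,H_*,L)$ persists to first order, that is,
\begin{equation}\label{eq:hom}
\{H_*,F_*\}+\{\delta H,G(Q_*,H_*,L)\}=0
\end{equation}
for some $F_*\in\Rr[P_X,P_Z,L]$. Then $\Phi=F_*+(X^2G_Q-G_h)\,\delta H$ satisfies
\[
(P_XD_X-P_ZD_Z)\Phi=-G_Q\,P_XD_X\,\delta V_* .
\]
Write the part of $\Phi$ that is even in $(P_X,P_Z)$ as $\Psi_0+P_XP_Z\Psi$. The coefficients of $P_X$ and $P_Z$ give
\begin{equation}\label{eq:pair}
D_X(\Psi_0+G_Q\,\delta V_*)=P_ZD_Z(P_Z\Psi),\qquad D_Z\Psi_0=P_XD_X(P_X\Psi).
\end{equation}
Eliminating $\Psi_0$ we find
\begin{equation}\label{eq:T}
\T\Psi=G_Q\,D_XD_Z\,\delta V_*,\qquad \T=D_ZP_ZD_ZP_Z-D_XP_XD_XP_X .
\end{equation}
The operator $\T$ is linear in the right-hand sides of (\ref{eq:model}). It splits as
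\[
\T=-2Q\,a\partial_a\,v\partial_v+\T_2+\T_1+\T_{-2},
\]
where $\T_j$ is independent of $Q$ and raises the degree by $j$.

\subsection{The operator $\T$}

We fix nonzero complex values of $h$ and $L$. We have
\[
\T_{-2}=-4\kappa L^2\,XZ\,(\partial_Z^2-\partial_X^2)\,(XZ)^{-1},
\]
and $\T_2$ has the same form, with the factor $h$, in the variables $1/X$, $1/Z$. On the homogeneous elements of degree $j$ they are ordinary differential operators of second order. Their kernels are spanned, respectively, by
\[
XZ\,(X\pm Z)^{j-2}\quad(j\neq2),\qquad (XZ)^{j+1}(X\pm Z)^{-j-2}\quad(j\neq-2).
\]
We call the points $v=\pm\sqrt\kappa$, where $X=\pm Z$, the {\em centres}. At one centre at least:
\begin{itemize}
\item a nonzero element of $\ker\T_{-2}$ of degree $j\leq1$ has a pole of order $2-j$;
\item a nonzero element of $\ker\T_2$ of degree $j\geq-1$ has a pole of order $j+2$.
\end{itemize}

At a centre $v_0$ we use the parameter $\zeta=\log(v/v_0)$. We apply Proposition~\ref{prop:proj}, with $\F=\C(v^{1/2})$, to the coefficients of a $\Psi$ free of $\log a$. This operation commutes with $\T$ and preserves the kernel elements above. It produces a local expansion $\sum_{i\leq s}\psi_i\zeta^{-i}$, where the $\psi_i$ are polynomials in $a^{\pm1}$, $Q$ and $\log\zeta$.

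The coefficient of $\partial_\zeta^2$ in $\T$ is $P_Z^2-P_X^2$. At the centre it equals $-4\mu_\pm X=ca$, with $c\neq0$. Put $E_i=i-\partial/\partial\log\zeta$, an invertible operator for $i\neq0$. The coefficient of $\zeta^{-i-2}$ in $\T\Psi$ is then
\begin{equation}\label{eq:local}
ca\,E_{i+1}E_i\psi_i+2Q\,a\partial_aE_{i+1}\psi_{i+1}+\cdots,
\end{equation}
where the dots stand for operators independent of $Q$ applied to the $\psi_j$ with $j>i$.

\begin{proposition}\label{prop:kernel}
If $h,L,Q\in\C$ and $hL\neq0$, then $\T$ is injective on $\Rr$. Furthermore, the elements of $\Rr[P_X,P_Z,L]$ that commute with $H_*$ are the polynomials in $Q_*$, $H_*$, $L$ with complex coefficients.
\end{proposition}
\begin{proof}
Suppose that $\T\Psi=0$, $\Psi\neq0$. By taking the coefficient of the highest power of $\log a$, we may assume that $\log a$ is absent. The parts of $\Psi$ of highest and lowest degree lie in $\ker\T_2$ and $\ker\T_{-2}$. One of them has a pole at a centre. There $\psi_s\neq0$ with $s\geq1$, and this contradicts the vanishing of (\ref{eq:local}) for $i=s$.

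For an even element $\Psi_0+P_XP_Z\Psi$ that commutes with $H_*$, it follows that $\Psi=0$. By (\ref{eq:pair}) without the term in $\delta V_*$, the coefficients of $\Psi_0$ are constant. For an odd element $\alpha P_X+\beta P_Z$, the square is then a polynomial $G(Q,h,L)$ with constant coefficients. So $\alpha\beta=0$, and $G$ is divisible by one of the right-hand sides in (\ref{eq:model}). As these depend on $a$, we get $G=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $hL\neq0$, let $e\leq0$ and let $\Gamma\in\C[Q]$ be nonzero. Let $\Theta$ be a series, independent of $Q$, in monomials $X^iZ^j$ that satisfy (\ref{eq:window}). If $\T\Psi=\Gamma\,\Theta$ for some $\Psi\in\Rr[Q]$, then $\Theta=0$.
\end{proposition}
\begin{proof}
Assume that $\Theta\neq0$. By Proposition~\ref{prop:kernel}, $\Psi$ vanishes at each root of $\Gamma$. Dividing repeatedly, we reduce to $\Gamma=1$. The same proposition, applied to the coefficient of the highest power of $\log a$, shows that $\log a$ is absent. By Proposition~\ref{prop:proj} with $\F=\K$, we may also assume that the coefficients of $\Psi$ lie in $\K[\log v]$.

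We first show that $\Psi$ has a pole of order at least two at a centre. Write $\Psi$ as a series in powers of $X^{1/2}$ and $Z^{1/2}$, with coefficients polynomial in $Q$ and $\log v$. The powers of $Z$ are bounded below; let $Z^j\psi$ be the part with the lowest one. The coefficient of $Z^{j-2}$ in $\T\Psi$ is
\[
-4\kappa L^2\,(j-2-\partial/\partial\log v)(j-1-\partial/\partial\log v)\,\psi .
\]
For $j\leq0$ this is not zero, contrary to (\ref{eq:window}). So $\Psi$ contains only positive powers of $Z$.

The coefficient of the highest power of $Q$ in $\Psi$ is annihilated by $\partial_a\partial_v$. It is therefore a function of $v$ plus constant multiples of powers of $a=(XZ/\sqrt\kappa)^{1/2}$, and those powers must be positive. Hence the highest degree $j_+$ in $\Psi$ is $\geq0$. Since $j_++2>e$, the part of degree $j_+$ lies in $\ker\T_2$ and has a pole of order $j_++2\geq2$.

Let $s\geq2$ be the larger of the pole orders of the two local expansions of $\Psi$, and work at a centre where it is attained. By (\ref{eq:local}) with $i=s$, the coefficient $\psi_s$ is independent of $Q$ and contains only powers $a^j$ with $j\leq e-1<0$. Descending induction in (\ref{eq:local}) shows that, for $1\leq i\leq s$, $\psi_i$ has degree $\leq s-i$ in $Q$. Its coefficient of $Q^{s-i}$ is
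\[
(-2/c)^{s-i}\,E_i^{-1}\cdots E_{s-1}^{-1}\,\partial_a^{\,s-i}\psi_s ,
\]
which is not zero. Taking $i=1$, we see that $\Psi$ contains a term $Q^{s-1}a^j$ with $j\leq e-s$.

The lowest degree $j_-$ in $\Psi$ thus satisfies $j_-\leq e-s\leq e-2$. If $j_-<e-2$, then $\Theta$ has no part of degree $j_--2$, and the part of $\Psi$ of degree $j_-$ lies in $\ker\T_{-2}$. If $j_-=e-2$, that part has a nonzero coefficient of $Q^{s-1}$, which lies in $\ker\T_{-2}$ because $\Theta$ is independent of $Q$. In either case $\Psi$ has, at one of the centres, a pole of order $2-j_-\geq s+2$. This contradicts the definition of $s$.
\end{proof}

\begin{remark}\em
The factor $\Gamma$ is the usual difficulty with invariants of unknown degree: a high power of $Q_*$ can absorb any fixed number of resonant denominators. The injectivity of $\T$ for {\em every} value of $Q$ removes that difficulty. The condition $j>0$ cannot be dropped, as $\Psi=a^{e-2}$ shows.
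\end{remark}

\section{Normal forms}

We may now prove the main results.

\subsection{Reduction to rank two}

\begin{theorem}\label{th:main}
Let $g$ satisfy Assumptions~\ref{ass:1} and \ref{ass:2} and have a nontrivial Killing tensor of some rank. Then, in the coordinates (\ref{eq:sph}) and to all orders in $1/\hat r$,
\begin{equation}\label{eq:nf}
(R_1+T_1)\,g^{-1}(p,p)=\hat r^2p_{\hat r}^2+p_{\hat\theta}^2+\frac{p_\varphi^2}{\sin^2\hat\theta}
-(R_0+T_0)\,p_t^2+R_2\,p_tp_\varphi+R_3\,p_\varphi^2 .
\end{equation}
Here $R_0,\dots,R_3$ depend only on $\hat r$, and
\[
T_1=-4\kappa\cos^2\hat\theta-2\gamma M_0z_0\cos\hat\theta,\qquad T_0=T_1-2M_0z_0\cos\hat\theta .
\]

If the expansion of $g$ is convergent, then (\ref{eq:nf}) holds exactly for large $\hat r$. In that case
\[
K=p_{\hat\theta}^2+\frac{p_\varphi^2}{\sin^2\hat\theta}-T_0\,p_t^2-T_1\,g^{-1}(p,p)
\]
is a Killing tensor of rank two, and every Killing tensor is, in that region, a polynomial in $K$, $g^{-1}(p,p)$, $p_t$ and $p_\varphi$.
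\end{theorem}
\begin{proof}
Proposition~\ref{prop:formal} gives a nontrivial formal invariant $F$, so Proposition~\ref{prop:euler} and Section 5 apply. By Proposition~\ref{prop:kernel}, the part of $F$ of highest weight is a polynomial $G(Q_*,H_*,L)$. If $G_Q=0$ we subtract $G(H,L)$. This lowers the weight and does not raise the degree in the momenta. Monomials in $Q,h,L$ of bounded degree have finitely many weights, so after finitely many steps $G_Q\neq0$.

Suppose that $\delta V\neq0$, and let the weight of $\delta H$ be $n>0$ units below that of $H_*$. We subtract from $F$ polynomials in $Q^s,H^s,L$, beginning with $G$. As long as the remainder has weight fewer than $n$ units below that of $F$, its leading part commutes with $H_*$. By Proposition~\ref{prop:kernel} it can be removed in the same way. After finitely many steps the remainder is at least $n$ units below $F$, and its part $F_*$ that is exactly $n$ units below satisfies (\ref{eq:hom}).

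Choose nonzero numbers $h,L$ for which neither $G_Q(\cdot,h,L)$ nor $\delta V_*$ vanishes identically. By (\ref{eq:window}), (\ref{eq:T}) and Proposition~\ref{prop:rigid}, $D_XD_Z\,\delta V_*=0$. But $D_XD_Z$ multiplies each mixed monomial by $ij\neq0$. This contradiction proves that $\delta V=0$.

Each $V_i$ is now a radial series plus an angular one. Apart from the term $-1/\sin^2\hat\theta$ in $V_3$, the angular parts are Laurent polynomials in $Z$, invariant under $Z\mapsto\kappa/Z$. Up to constants they are determined by their positive powers. There are none in $V_2$ and $V_3$, and those in $V_0$, $V_1$ are displayed in (\ref{eq:lead}). Since $M_1=0$ gives $2\sqrt\kappa\,(\mu_+-\mu_-)=-M_0z_0$, we obtain (\ref{eq:nf}).

In the convergent case (\ref{eq:nf}) is an identity and $K$ is its separation constant. As $H=H^s$, the subtraction process shows that every formal invariant of degree $\leq k$ is a combination of the monomials $(Q^s)^iH^jL^l$ with $2i+2j+l\leq k$. These correspond to linearly independent Killing tensors. By Proposition~\ref{prop:formal} there are no others.
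\end{proof}

\begin{remark}\em
For $M_3=0$ the angular functions in (\ref{eq:nf}) are those of the Kerr metric, with $\alpha^2=-M_2/M_0$ of either sign. Deformations of Kerr by free radial functions were introduced in \cite{johannsen}, \cite{pk} by postulating separability. Under our assumptions, the theorem shows that admitting Killing tensors of higher rank does not lead outside this type of metric. We make no claim about the degenerate cases excluded by Assumption~\ref{ass:2}.
\end{remark}

\subsection{Quadratic gravity}

The equations of dynamical Chern--Simons and scalar Gauss--Bonnet gravity \cite{oyw} have the form
\begin{equation}\label{eq:field}
G_{\mu\nu}=2\,\partial_\mu\vartheta\,\partial_\nu\vartheta-g_{\mu\nu}\,\partial_\alpha\vartheta\,\partial^\alpha\vartheta+\lambda\,\mathcal E_{\mu\nu},
\qquad \Box\vartheta=\lambda\,\mathcal I ,
\end{equation}
where $\lambda\neq0$ and $\mathcal I$ is quadratic in the curvature. In the first theory $\mathcal E$ is a sum of contractions of $\nabla\vartheta\otimes\nabla{\rm Ric}$ and $\nabla\nabla\vartheta\otimes{\rm Riem}$ with the volume form. In the second, $\mathcal E_{\mu\nu}=P_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta\vartheta$, where $P$ is the double dual of the Riemann tensor. We choose its sign so that $P={\rm Riem}$ modulo Ricci terms.

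We say that a stationary axisymmetric solution of the form (\ref{eq:g}) is {\em regular at infinity} if $B=C$ on the axis and $A-1$, $B-1$, $C-1$, $\vartheta$, $r^2\Omega$ have termwise differentiable asymptotic expansions $\sum_{n\geq1}r^{-n}q_n(\cos\theta)$. The $q_n$ are polynomials of arbitrary degrees, and convergence is not required.

\begin{proposition}\label{prop:field}
A solution that is regular at infinity satisfies Assumption~\ref{ass:1} with $\gamma=1$, and $\vartheta\in r^{-1}\Ser$. Let $\sigma$, $\omega$, $B_2$ be the coefficients of $a^{-1}$ in $\vartheta$, of $a^{-3}$ in $\Omega$ and of $a^{-2}$ in $B$. Then
\begin{equation}\label{eq:null}
N=6w^2+\tfrac38\,\omega^2,\qquad B_2=\tfrac14N-\tfrac12\sigma^2 .
\end{equation}
\end{proposition}
\begin{proof}
Put $A=e^{2\nu}$, $AB=e^{2\xi}$, $AC=e^{2\eta}$ and $\Delta_d=\partial_\rho^2+\partial_z^2+(d-2)\rho^{-1}\partial_\rho$. The standard form of the Einstein equations for (\ref{eq:g}) \cite{bgsm}, together with the scalar equation, gives
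\begin{align*}
\Delta_3\nu&=-\nabla\eta\cdot\nabla\nu+\tfrac12(C/A)\rho^2|\nabla\Omega|^2+\cdots,\\
\Delta_3\vartheta&=-\nabla\eta\cdot\nabla\vartheta+\cdots,\\
\Delta_2\xi&=-|\nabla\nu|^2-|\nabla\vartheta|^2+\tfrac34(C/A)\rho^2|\nabla\Omega|^2+\cdots,\\
\Delta_4\eta&=-|\nabla\eta|^2+\cdots,\\
\Delta_5\Omega&=-\nabla(3\eta-4\nu)\cdot\nabla\Omega+\cdots .
\end{align*}
The gradients are Euclidean and the dots denote the terms in $\lambda$.

Suppose that $\nu,\vartheta,\xi,\eta,\Omega$ have degrees at most $-1,-1,-2,-2,-3$. In the frame $\partial_t$, $\rho^{-1}\partial_\varphi$, $a\partial_u$, $a^{-1}\partial_v$, the flat metric has constant components and the perturbation has degree $\leq-1$. Each covariant derivative lowers the degree by at least one. So the components of ${\rm Riem}$ and $\nabla\nabla\vartheta$ have degree $\leq-3$, and all terms in $\lambda$ have degree $\leq-6$. The five right-hand sides then have degrees at most $-4,-5,-4,-6,-6$.

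The supposed bounds follow by induction on the power of $1/r$ in $\nu,\vartheta,\xi,\eta,r\Omega$. The right-hand sides are at least quadratic, so at each order they involve only earlier terms. At each order $\Delta_d$ is diagonal in the appropriate Gegenbauer polynomials. Solving therefore raises the degree by at most two, apart from a harmonic term of degree $2-d$. The only offending term is a multiple of $r^{-n}\cos n\theta$ in $\xi$. For $n\geq2$ it is removed by a substitution $u\mapsto u+cu^{1-n}$. For $n=1$ it is absent, since $\xi=\eta=O(r^{-2})$ on the axis. Taking $-U$ to be the harmonic part of $\nu$, we obtain Assumption~\ref{ass:1}.

Finally, $\nabla f\cdot\nabla\tilde f=2(f_u\tilde f_v+f_v\tilde f_u)$ and
\[
\Delta_d=4\partial_u\partial_v-2(d-2)\,\frac{\partial_u-\partial_v}{u-v}.
\]
Let $\nu_2,\xi_2$ be the coefficients of $a^{-2}$ in $\nu,\xi$. The terms of degree $-4$ in the first and third equations are
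\[
-2\nu_2'=\tfrac38(\omega^2)',\qquad -4\xi_2'=\big(w^2+\sigma^2+\tfrac9{16}\omega^2\big)' .
\]
All these series vanish at $v=\infty$. Since $N=6w^2-2\nu_2$ and $B_2=2w^2+2\xi_2-2\nu_2$, we get (\ref{eq:null}).
\end{proof}

The series $\sigma$ encodes the multipole moments of $\vartheta$ in the same way as $w$ encodes the $M_l$. We say that the solution has {\em scalar hair} if $\sigma\neq0$.

\begin{theorem}\label{th:quad}
Let $(g,\vartheta)$ be a solution of dynamical Chern--Simons or scalar Gauss--Bonnet gravity that is regular at infinity, has scalar hair and has $M_0M_2\neq0$. Assume that $g$ is symmetric under $z\mapsto-z$ and, in the Chern--Simons case, that the pseudoscalar $\vartheta$ is odd. Then every Killing tensor of $g$, of any rank, is a polynomial in $g^{-1}(p,p)$, $p_t$ and $p_\varphi$.
\end{theorem}
\begin{proof}
By symmetry $M_1=M_3=0$, and (\ref{eq:null}) gives $N_0=6M_0^2$. Thus both assumptions hold. Suppose that there is a nontrivial Killing tensor. By Theorem~\ref{th:main}, the parts of degree zero of $V_0$ and $V_1$ in spheroidal coordinates are constant. These parts are $(\hat v-\kappa/\hat v)N$ and $(\hat v-\kappa/\hat v)B_2$. Hence, by (\ref{eq:null}),
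\begin{equation}\label{eq:sigma}
\sigma^2=\frac{q^2\,\hat v}{\hat v^2-\kappa},
\end{equation}
where $q$ is the coefficient of $1/r$ in $\vartheta$. In the Chern--Simons case $q=0$, because $\vartheta$ is odd. Then $\sigma=0$, a contradiction.

In the Gauss--Bonnet case put $\F=\C(\hat v^{1/2})$. By (\ref{eq:nf}), all coefficients in the expansion of $g$ in powers of $a$ belong to $\F$. The same is then true for its curvature. By (\ref{eq:sigma}), $q\neq0$ and $\sigma^2\in\F$, while $\sigma\notin\F$ because $\kappa\neq0$.

Write $\vartheta=\sigma a^{-1}+\sigma_2a^{-2}+\sigma_3a^{-3}+\cdots$. The terms of degree $-4$ in the scalar equation give $\sigma_2'=0$, so that $\sigma_2=0$. Those of degree $-5$ express $\sigma_3'$ as an $\F$-linear combination of $\sigma$ and $\sigma'$. Thus
\begin{equation}\label{eq:s3}
\sigma_3'\in\sigma\F .
\end{equation}

We now use the $uu$ component of (\ref{eq:field}). In the frame used above, the Ricci tensor and the time components of $\nabla\nabla\vartheta$ have degree $\leq-4$. The leading term of $\mathcal E_{uu}$ therefore comes from the linearized curvature of the spatial metric $(1+2U)\delta_{ij}$:
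\[
\mathcal E_{uu}=4(U_{uu}\vartheta_{uv}+U_{uv}\vartheta_{uu})+O(a^{-9})=-\tfrac32(w\sigma)'a^{-8}+O(a^{-9}).
\]
As $g_{uu}=0$, the coefficient of $a^{-8}$ in the field equation gives
\[
3\sigma\sigma_3-\tfrac32\lambda(w\sigma)'\in\F .
\]
So $\sigma_3-y\in\sigma\F$, where $y=\lambda(w\sigma)'/(2\sigma)\in\F$. Differentiating and using (\ref{eq:s3}), we find $y'\in\F\cap\sigma\F=\{0\}$. But $y=-\tfrac12\lambda M_0v^{-3/2}+\cdots$ is not constant.
\end{proof}

\begin{remark}\em
The rotating black holes constructed perturbatively in these theories have the stated symmetry and a nonzero quadrupole moment. They carry a scalar dipole in the Chern--Simons case \cite{yyt} and a scalar monopole in the Gauss--Bonnet case \cite{ay}. Theorem~\ref{th:quad} applies to any exact solution with these features that is regular at infinity, with no smallness condition on the spin or the coupling. We do not address the existence of exact solutions. No horizon is used in the proof, so the result also applies to the exterior of a star with scalar hair.
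\end{remark}

\end{document}
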